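\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sub}[1]{\medskip\noindent{\large\bf #1}\hspace{0.15cm}}

\begin{document}

\title{An elementary proof of the Weierstra{\ss} type representation
of timelike surfaces with constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Dorfmeister--Inoguchi--Toda representation of Lorentzian
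harmonic maps into $S^2_1$, and of timelike surfaces with constant
mean curvature, without the Birkhoff and Iwasawa decomposition
theorems. The extended framing comes from inverting one linear
operator, the sum of a function of $x$ and a function of $y$. The
converse needs only linear ordinary differential equations. It shows
that on a coordinate rectangle the normalized potentials have no
singularities.
\end{abstract}

\section*{Introduction}

In null coordinates, a timelike surface of constant mean curvature
(CMC) $H$ in Minkowski $3$-space $\mathbb{E}^3_1$ is governed by the
equation
$$
\omega_{xy}+\tfrac12H^2e^{\omega}-2Q(x)R(y)e^{-\omega}=0 .
$$
The hyperbolic sinh-Gordon, Liouville and cosh-Gordon equations are
special cases. The Gau{\ss} map of such a surface is a Lorentzian
harmonic map into the pseudosphere $S^2_1$.

I.~M.~Krichever \cite{Kr} solved the principal chiral field and
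sine-Gordon equations by linear ordinary differential equations
followed by a Riemann problem. J.~Dorfmeister, F.~Pedit and H.~Wu
\cite{DPW} gave a loop group representation for harmonic maps of
Riemann surfaces, and M.~Toda \cite{To} gave one for pseudospherical
surfaces. For timelike CMC surfaces the representation is due to
Dorfmeister, J.~Inoguchi and Toda \cite{DIT}. A pair of potentials is
integrated to loops $\Psi'(x)$ and $\Psi''(y)$, and the decomposition
$$
(\Psi',\Psi'')=(\Psi,\Psi)(L_-^{-1},L_+^{-1})
$$
yields the extended framing $\Psi$ of a harmonic map
\cite[Theorem 4.3]{DIT}. Conversely, away from a singular set, every
harmonic map comes from normalized potentials
\cite[Theorem 4.4]{DIT}. For a CMC surface these potentials are
explicit \cite[Theorem 5.2]{DIT}.

The proof in \cite{DIT} starts from Birkhoff's theorem for the complex
loop group \cite[Chapter 8]{PS}. That theorem is carried over to real,
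analytic and twisted loops, and then to pairs of loops. D.~Brander and
Dorfmeister \cite{BD} and Brander and M.~Svensson \cite{BS1,BS2} gave
shorter accounts, which again rest on Birkhoff's theorem and its
restriction to a real form. The recent work of J.~Bravo-Gadea
\cite{Br} in anti-de Sitter space also starts from Birkhoff's theorem.

Here we prove the three theorems of \cite{DIT} just quoted without
citing any decomposition theorem. We use two observations.

First, the decomposition above is a {\it linear} equation. Let $P_-$
and $P_+$ project a Laurent series onto its negative and nonnegative
powers. Then
$$
\Psi=\Psi''\,P_+\,T^{-1}\Psi',\qquad
T(x,y)=\Psi'(x)P_-+\Psi''(y)P_+ .
$$
The operator $T$ is the identity at the origin, and the decomposition
exists exactly where $T$ is invertible. Since $T$ acts on real twisted
series from the start, there is no real form to descend to. Thus the
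nonlinear d'Alembert formula consists of a solution of $T_{xy}=0$ and
one inversion.

Second, on a rectangle an extended framing is already split. Up to a
diagonal factor, its two Birkhoff splittings are
$$
\Psi(x,y)=\Psi(x,0)\cdot\bigl(\Psi(x,0)^{-1}\Psi(x,y)\bigr)
=\Psi(0,y)\cdot\bigl(\Psi(0,y)^{-1}\Psi(x,y)\bigr).
$$
This gives the converse and the formula for the potentials at once,
and the singular set of \cite{DIT} is empty there.

From functional analysis we need only that linear differential
equations in a Banach algebra are solvable, that invertible operators
form an open set, and that inversion is smooth on this set.

The tools themselves are not new. The link between factorization and
operators $aP_-+bP_+$ belongs to the theory of I.~Gohberg and
M.~G.~Krein \cite{GK,CG}, and Lemma \ref{linear} is an easy case of
it. In the elliptic setting, I.~Biswas, S.~Guin, P.~Kumar and
S.~R.~R.~Mohanty \cite{BGKM} start from the Iwasawa decomposition and
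express the metric through an inverse Toeplitz operator. The
comparison of powers of $\lambda$ in Section 4 is that of
\cite{DPW,DIT}. That the potentials are determined along the axes is
known from \cite{Kr,Wu,To,DIT}. Our contribution is to let these
devices replace the decomposition theorems in both directions.

Section 1 fixes the geometric notation, and Section 2 solves the
linear equation. Section 3 derives the zero curvature form of the
harmonic map equation. The representation and its converse are proved
in Section 4 and applied to CMC surfaces in Section 5. The examples of
Section 6 show that the restrictions on the domains cannot be dropped.

\section{Timelike surfaces}

\sub{1.1}
We regard $\mathbb{E}^3_1$ as $\mathfrak{sl}(2;\R)$ with
$\langle X,Y\rangle=\frac12\tr(XY)$, and put
$$
\kk=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
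e_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$
Then $[e_\pm,\kk]=\pm2e_\pm$ and $\langle e_+,e_-\rangle=\frac12$. Let
$\mathfrak{k}=\R\kk$ and $\mathfrak{m}=\R e_+\oplus\R e_-$. Elements
of $\mathfrak{m}$ anticommute with $\kk$. The pseudosphere
$S^2_1=\{X\mid\langle X,X\rangle=1\}$ is the adjoint orbit $G/K$ of
$\kk$, where $G=\mathrm{SL}(2;\R)$ and $K$ is the diagonal subgroup.

Throughout, $\D$ is a simply connected region of
$(\R^2,\dd x\,\dd y)$ containing the origin. A {\it rectangle} is such
a region which is a product of two open intervals, possibly unbounded.

A {\it framing} of a smooth map $\psi:\D\to S^2_1$ is a smooth map
$F:\D\to G$ with $\psi=\Ad(F)\kk$. Framings exist because the two
eigenlines of $\psi$ are trivial line bundles over $\D$. We always
write
\begin{equation}\label{MC}
F^{-1}\dd F=(A+B)\,\dd x+(C+D)\,\dd y,\qquad
A,C\in\mathfrak{k},\quad B,D\in\mathfrak{m}.
\end{equation}

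\sub{1.2}
Let $\varphi:\D\to\mathbb{E}^3_1$ be an immersion with metric
$e^\omega\dd x\,\dd y$ and unit normal $N$. Then $\varphi_{xy}$ is
normal, and the mean curvature and the Hopf differentials are given by
$$
H=2e^{-\omega}\langle\varphi_{xy},N\rangle,\qquad
Q=\langle\varphi_{xx},N\rangle,\qquad
R=\langle\varphi_{yy},N\rangle .
$$
After an isometry of $\mathbb{E}^3_1$, the triple
$(e^{-\omega/2}\varphi_x,e^{-\omega/2}\varphi_y,N)$ equals
$(e_+,e_-,\kk)$ at the origin. Since $\Ad$ covers the identity
component of the Lorentz group, $N$ has a framing $F$ with
$F(0,0)=\one$ and
\begin{equation}\label{coord}
\varphi_x=e^{\omega/2}\Ad(F)e_+,\qquad
\varphi_y=e^{\omega/2}\Ad(F)e_- .
\end{equation}
This is the {\it coordinate frame}. Differentiating \eqref{coord}
gives the Gau{\ss}--Weingarten equations
\begin{equation}\label{GW}
\begin{aligned}
A&=-\tfrac14\omega_x\kk, &\quad
B&=-\tfrac H2e^{\omega/2}e_++Qe^{-\omega/2}e_-,\\
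C&=\tfrac14\omega_y\kk, &
D&=-Re^{-\omega/2}e_++\tfrac H2e^{\omega/2}e_- .
\end{aligned}
\end{equation}
Their integrability conditions are the Gau{\ss} and Codazzi equations
\begin{equation}\label{GC}
\omega_{xy}+\tfrac12H^2e^\omega-2QRe^{-\omega}=0,\qquad
H_x=2e^{-\omega}Q_y,\qquad H_y=2e^{-\omega}R_x .
\end{equation}

\section{Loop groups}

\sub{2.1}
Let $\A$ be the Banach algebra of series
$a=\sum_{j\in\mathbb{Z}}a_j\lambda^j$ with
$\|a\|=\sum|a_j|<\infty$, where $a_j$ is a real $2\times2$ matrix,
diagonal for even $j$ and off-diagonal for odd $j$. Here $|\cdot|$ is
an operator norm. The conditions $j\ge0$, $j>0$, $j\le0$, $j<0$ define
closed subalgebras $\A^+$, $\A^+_*$, $\A^-$, $\A^-_*$. Let $P_-$ and
$P_+$ be the projections of the direct sum
$$
\A=\A^-_*\oplus\A^+ .
$$
The elements of determinant $1$ in $\A$, $\A^\pm$ and $\one+\A^\pm_*$
form the twisted loop groups $\Lambda G_\sigma$,
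$\Lambda^\pm G_\sigma$ and $\Lambda^\pm_*G_\sigma$. Inverses in these
groups are given by the adjugate matrix. The constant term of an
element of $\Lambda^\pm G_\sigma$ lies in $K$.

For $r>0$ the weight $\max(1,r^j)$ is submultiplicative in $j$. So the
norm $\sum\max(1,r^j)|a_j|$ defines a Banach algebra $\A_r\subset\A$,
with $\A_1=\A$. For $r\ge1$ this norm is equivalent to $\|\cdot\|$ on
series with powers $j\le1$. For $r\le1$ the same holds on series with
powers $j\ge-1$. The loops that lie in every $\A_r$ are those that
extend holomorphically to $\mathbb{C}^*$. They form the subgroup
$\tilde\Lambda G_\sigma$, and their values at real $\lambda\ne0$ lie
in $G$. Maps into $\A$ are called smooth in the Banach space sense. A
map into $\tilde\Lambda G_\sigma$ is called smooth if it is smooth
into every $\A_r$.

Recall that a smooth flat $\A_r$-valued $1$-form $\alpha$ on $\D$
determines a unique smooth solution of $\dd X=X\alpha$,
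$X(0,0)=\one$, and that $\det X=1$ if $\tr\,\alpha=0$. Along a
segment, Picard iteration expresses $X(t_0)^{-1}X(t)-\one$ as a sum of
iterated integrals of $\alpha$. Hence:
\begin{equation}\label{picard}
\begin{gathered}
\text{if $\alpha$ takes values in a closed subalgebra $\mathcal{B}$
along the segment,}\\
\text{then }X(t_0)^{-1}X(t)\in\one+\mathcal{B}.
\end{gathered}
\end{equation}

\sub{2.2}
The following lemma takes the place of the decomposition theorems.

\begin{Lemma}\label{linear}
Let $a,b\in\Lambda G_\sigma$, and define $T:\A\to\A$ by
$Tz=a\,P_-z+b\,P_+z$. The equation
\begin{equation}\label{RH}
aL_-=bL_+,\qquad L_-\in\Lambda^-_*G_\sigma,\quad
L_+\in\Lambda^+G_\sigma
\end{equation}
is solvable if and only if $T$ is invertible. Its only solution is
then
$$
L_-=\one-P_-T^{-1}a,\qquad L_+=P_+T^{-1}a .
$$
\end{Lemma}

\begin{proof}
The substitution $L_-=\one-P_-z$, $L_+=P_+z$ identifies $\A$ with
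$(\one+\A^-_*)\times\A^+$ and turns $aL_-=bL_+$ into $Tz=a$. Any
solution satisfies $\det L_-=\det L_+$. The left side is $1$ plus
negative powers of $\lambda$, and the right side has no negative
powers, so both equal $1$. Thus \eqref{RH} is equivalent to $Tz=a$,
which has exactly one solution if $T$ is invertible.

Conversely, if \eqref{RH} holds and $c=aL_-=bL_+$, then
$T=c\,(L_-^{-1}P_-+L_+^{-1}P_+)$. The operator in parentheses
preserves $\A^-_*$ and $\A^+$, and its inverse is $L_-P_-+L_+P_+$.
\end{proof}

\section{Harmonic maps into $S^2_1$}

\sub{3.1}
A map $\psi:\D\to S^2_1$ is {\it harmonic} if $\psi_{xy}$ is normal to
$S^2_1$, that is, a multiple of $\psi$. For a framing with
Maurer--Cartan form \eqref{MC}, put
\begin{equation}\label{alpha}
\alpha_\lambda=(A+\lambda B)\,\dd x+(C+\lambda^{-1}D)\,\dd y .
\end{equation}
The next criterion goes back to K.~Pohlmeyer \cite{Po}.

\begin{Lemma}\label{zc}
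The following are equivalent: $\psi$ is harmonic; $E:=B_y+[C,B]$
vanishes; $\alpha_\lambda$ is flat for all $\lambda$.
\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{dpsi}
\psi_x=2\Ad(F)(B\kk),\qquad \psi_y=2\Ad(F)(D\kk).
\end{equation}
Since $[D,B\kk]=(DB+BD)\kk=\tr(BD)\kk$, it follows that
$$
\psi_{xy}=2\Ad(F)(E\kk)+2\,\tr(BD)\,\psi .
$$
The first term is tangent to $S^2_1$, so $\psi$ is harmonic exactly
when $E=0$. The curvature of $\alpha_\lambda$ is
$$
(C_x-A_y+[B,D])-\lambda E+\lambda^{-1}(D_x+[A,D]),
$$
and it vanishes at $\lambda=1$. The first term is diagonal and the
other two are off-diagonal. Hence the curvature equals
$(\lambda^{-1}-\lambda)E$.
\end{proof}

\sub{3.2}
An {\it extended framing} is a smooth map $\Psi$ from an open
neighbourhood of the origin into $\tilde\Lambda G_\sigma$ such that
$\Psi(0,0)=\one$ and $\Psi^{-1}\dd\Psi$ has the form \eqref{alpha}. By
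Lemma \ref{zc},
$$
\psi_\lambda=\Ad(\Psi(\lambda))\kk
$$
is then harmonic for each real $\lambda\neq0$, because the forms
$\alpha_{\lambda\nu}$ are flat for all $\nu$.

Conversely, let $\psi:\D\to S^2_1$ be harmonic with $\psi(0,0)=\kk$,
and choose a framing with $F(0,0)=\one$. Integrating $\alpha_\lambda$
gives an extended framing $\Psi$ on $\D$ with $\Psi(1)=F$, and so
$\psi_1=\psi$. Multiplying $\Psi$ on the right by a $K$-valued
function does not change $\psi_\lambda$.

\section{Weierstra{\ss}-type representation for harmonic maps}

\sub{4.1}
A {\it potential} is a pair of smooth traceless $\A$-valued $1$-forms
on $\D$,
$$
\xi'=\sum_{j\le1}\xi'_j\lambda^j\,\dd x,\qquad
\xi''=\sum_{j\ge-1}\xi''_j\lambda^j\,\dd y,\qquad
\partial_y\xi'_j=\partial_x\xi''_j=0 .
$$
Both forms are flat. Let $\Psi',\Psi'':\D\to\Lambda G_\sigma$ solve
$$
\dd\Psi'=\Psi'\xi',\qquad \dd\Psi''=\Psi''\xi'',\qquad
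\Psi'(0,0)=\Psi''(0,0)=\one ,
$$
and put $T=\Psi'P_-+\Psi''P_+$.

\begin{Theorem}[Weierstra{\ss} type representation]\label{main}
Let $\Omega\subset\D$ be the set of all points at which there is a
decomposition
\begin{equation}\label{iwa}
(\Psi',\Psi'')=(\Psi,\Psi)(L_-^{-1},L_+^{-1}),\qquad
L_-\in\Lambda^-_*G_\sigma,\quad L_+\in\Lambda^+G_\sigma .
\end{equation}
\begin{enumerate}
\item[{\rm(1)}] $\Omega$ is the set where $T$ is invertible, and it is
an open neighbourhood of the origin. The factors are unique and
smooth, and $\Psi=\Psi''P_+T^{-1}\Psi'$.
\item[{\rm(2)}] $\Psi$ is an extended framing on $\Omega$. If $m\in K$
is the constant term of $L_+$, then
\begin{equation}\label{lax}
\Psi^{-1}\dd\Psi=(A+\lambda\xi'_1)\,\dd x
+\lambda^{-1}m^{-1}\xi''_{-1}m\,\dd y,\qquad A\in\mathfrak{k}.
\end{equation}
Hence $\psi_\lambda=\Ad(\Psi(\lambda))\kk$ is a family of harmonic
maps $\Omega\to S^2_1$.
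\end{enumerate}
\end{Theorem}

\begin{proof}
Equation \eqref{iwa} says that $\Psi=\Psi'L_-=\Psi''L_+$. The operator
$T$ depends smoothly on $(x,y)$ and is the identity at the origin. So
(1) follows from Lemma \ref{linear}, and $\Psi(0,0)=\one$.

Differentiate both expressions for $\Psi$, using
$\partial_x\Psi''=\partial_y\Psi'=0$:
\begin{align*}
\Psi^{-1}\Psi_x&=L_+^{-1}\partial_xL_+
=L_-^{-1}\xi'(\partial_x)L_-+L_-^{-1}\partial_xL_-
&&\in\ \A^+\cap(\lambda\xi'_1+\A^-),\\
\Psi^{-1}\Psi_y&=L_-^{-1}\partial_yL_-
=L_+^{-1}\xi''(\partial_y)L_++L_+^{-1}\partial_yL_+
&&\in\ \A^-_*\cap(\lambda^{-1}m^{-1}\xi''_{-1}m+\A^+).
\end{align*}
This is \eqref{lax}. The matrix $A$ is traceless because
$\det\Psi=1$.

It remains to extend $\Psi$ to $\mathbb{C}^*$. For $r\ge1$, both
$\xi'$ and $L_-$ are smooth into $\A_r$, since they contain no power
above $\lambda$. Hence so are $\Psi'$ and $\Psi=\Psi'L_-$. For
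$r\le1$ the same argument applies to $\Psi=\Psi''L_+$.
\end{proof}

\begin{Remark}
If $\Psi'$ and $\Psi''$ lie in $\tilde\Lambda G_\sigma$, then so do
$L_-=(\Psi')^{-1}\Psi$ and $L_+=(\Psi'')^{-1}\Psi$. This is the case
in which \eqref{iwa} is written in \cite[(4.6)]{DIT}, and it includes
all Laurent polynomial potentials. Formula \eqref{lax} is the form of
\cite[(4.8)]{DIT} given in \cite[Section 2.4]{BS1}.

The proof also estimates $\Omega$. Since $\|z\|=\|P_-z\|+\|P_+z\|$,
the series $T^{-1}=\sum_{n\geq0}(\mathrm{id}-T)^n$ converges wherever
$\|\Psi'-\one\|<1$ and $\|\Psi''-\one\|<1$.
\end{Remark}

\sub{4.2}
We turn to the converse. A potential is {\it normalized} if it has the
form $\{\lambda\eta',\lambda^{-1}\eta''\}$ with $\mathfrak{m}$-valued
$1$-forms $\eta'$ and $\eta''$.

\begin{Theorem}[The normalized potentials]\label{conv}
Let $\D$ be a rectangle, let $\psi:\D\to S^2_1$ be harmonic with
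$\psi(0,0)=\kk$, and let $\Psi$ be an extended framing of $\psi$. With
$A,B,C,D$ as in \eqref{alpha}, put
\begin{equation}\label{eta}
\begin{aligned}
h_1(x)&=\exp\int_0^xA(s,0)\,\dd s, &\quad
\eta'&=\Ad(h_1(x))B(x,0)\,\dd x,\\
h_2(y)&=\exp\int_0^yC(0,s)\,\dd s, &
\eta''&=\Ad(h_2(y))D(0,y)\,\dd y .
\end{aligned}
\end{equation}
Then on all of $\D$ there are splittings in $\tilde\Lambda G_\sigma$,
\begin{equation}\label{birk}
\Psi=\Psi_+L_-=\Psi_-L_+,\qquad
\Psi_\pm\in\Lambda^\pm_*G_\sigma,\quad L_\pm\in\Lambda^\pm G_\sigma,
\end{equation}
and
\begin{equation}\label{norm}
\Psi_+^{-1}\dd\Psi_+=\lambda\eta',\qquad
\Psi_-^{-1}\dd\Psi_-=\lambda^{-1}\eta'' .
\end{equation}
The potential $\{\lambda\eta',\lambda^{-1}\eta''\}$ has $\Omega=\D$
and produces the family $\psi_\lambda$ of $\Psi$. No other normalized
potential produces $\psi$.
\end{Theorem}

\begin{proof}
Define
$$
\Psi_+(x)=\Psi(x,0)h_1(x)^{-1},\qquad
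\Psi_-(y)=\Psi(0,y)h_2(y)^{-1}.
$$
Differentiation gives \eqref{norm}, so
$\Psi_\pm\in\Lambda^\pm_*G_\sigma$ by \eqref{picard}. The form
$\alpha_\lambda$ takes values in $\A^-$ along vertical segments and in
$\A^+$ along horizontal ones. So, again by \eqref{picard},
\begin{align*}
L_-&:=h_1(x)\,\Psi(x,0)^{-1}\Psi(x,y)\in\Lambda^-G_\sigma,\\
L_+&:=h_2(y)\,\Psi(0,y)^{-1}\Psi(x,y)\in\Lambda^+G_\sigma .
\end{align*}
This proves \eqref{birk}, and all four factors visibly lie in
$\tilde\Lambda G_\sigma$. If $h\in K$ is the constant term of $L_-$,
then
\begin{equation}\label{back}
\Psi h^{-1}=\Psi_+(L_-h^{-1})=\Psi_-(L_+h^{-1})
\end{equation}
is the decomposition \eqref{iwa} of $(\Psi_+,\Psi_-)$. Thus Theorem
\ref{main} returns $\Psi h^{-1}$, and with it $\psi_\lambda$.

For uniqueness, take any normalized potential that produces $\psi$.
Then \eqref{iwa} is solved by $(L_-,L_+)=(\one,\Psi')$ on the $x$-axis
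and by $(\Psi'',\one)$ on the $y$-axis. So $F=\Psi'|_{\lambda=1}$
frames $\psi(x,0)$, with $F^{-1}F_x\in\mathfrak{m}$. By \eqref{dpsi},
$F_x=\frac12\psi_x\psi F$ on the $x$-axis, and $F(0)=\one$. Hence
$\psi$ determines $F$ and $\eta'=F^{-1}\dd F$. The $y$-axis determines
$\eta''$ in the same way.
\end{proof}

\sub{4.3}
For a general region, Theorem \ref{conv} applies to every rectangle in
$\D$. The following statement covers all other points at which the
splittings exist.

\begin{Proposition}\label{general}
Let $\Psi$ be an extended framing on $\D$, and let $\mathcal{S}$ be
the set of points at which \eqref{birk} has no solution. Then
$\D\setminus\mathcal{S}$ is open and contains every rectangle in $\D$.
On $\D\setminus\mathcal{S}$ the factors are unique, smooth and in
$\tilde\Lambda G_\sigma$. They satisfy \eqref{norm} for a normalized
potential, and the decomposition \eqref{iwa} of $(\Psi_+,\Psi_-)$
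returns $\psi_\lambda$.
\end{Proposition}

\begin{proof}
Up to moving a constant term from one factor to the other, the two
splittings are equation \eqref{RH} for $(a,b)=(\Psi,\one)$ and for
$(a,b)=(\one,\Psi)$. So Lemma \ref{linear} gives openness, uniqueness
and smoothness. The loop $\Psi_+$ lies in $\A_r$ for $r\le1$ because
$\Psi_+\in\A^+$, and for $r\ge1$ because $\Psi_+=\Psi L_-^{-1}$. Hence
$\Psi_+$ and $L_-$ lie in $\tilde\Lambda G_\sigma$. In
$$
\Psi_+^{-1}\dd\Psi_+=L_-\alpha_\lambda L_-^{-1}-\dd L_-\,L_-^{-1}
$$
the left side has only positive powers of $\lambda$. The only such
term on the right is $\lambda\eta'$, where $\eta'=\Ad(h)B\,\dd x$ and
$h$ is the constant term of $L_-$. In particular
$\partial_y\Psi_+=0$, so $\partial_y\eta'=0$. The argument for
$\Psi_-$ is symmetric, and \eqref{back} gives the last claim.
\end{proof}

\section{Normalized potentials for timelike CMC surfaces}

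\sub{5.1}
Given an extended framing $\Psi$, a constant $H\ne0$ and a real
$\lambda\ne0$, the Sym formula (\cite{Sy},
\cite[Proposition 5.1]{DIT}) is
\begin{equation}\label{sym}
\varphi_\lambda=-\frac1H\Bigl\{\lambda\,\partial_\lambda\Psi\cdot
\Psi^{-1}+\frac12\Ad(\Psi)\kk\Bigr\}.
\end{equation}
It does not change when $\Psi$ is multiplied on the right by a
$K$-valued function. Write $B=b_+e_++b_-e_-$ and $D=d_+e_++d_-e_-$.
From
$\dd(\lambda\,\partial_\lambda\Psi\cdot\Psi^{-1})
=\Ad(\Psi)(\lambda B\,\dd x-\lambda^{-1}D\,\dd y)$ and
\begin{equation}\label{dN}
\dd\psi_\lambda=2\Ad(\Psi)\bigl\{\lambda(b_+e_+-b_-e_-)\,\dd x
+\lambda^{-1}(d_+e_+-d_-e_-)\,\dd y\bigr\}
\end{equation}
we obtain
\begin{equation}\label{dphi}
\partial_x\varphi_\lambda=-\frac{2\lambda b_+}{H}\Ad(\Psi)e_+,\qquad
\partial_y\varphi_\lambda=\frac{2d_-}{\lambda H}\Ad(\Psi)e_- .
\end{equation}

\sub{5.2}
Consider normalized potentials of the form
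\begin{equation}\label{pot}
\begin{aligned}
\xi'&=\lambda\begin{pmatrix}0&-\frac H2f(x)\\Q(x)/f(x)&0\end{pmatrix}
\dd x,\\
\xi''&=\lambda^{-1}\begin{pmatrix}0&-R(y)/g(y)\\\frac H2g(y)&0
\end{pmatrix}\dd y .
\end{aligned}
\end{equation}

\begin{Theorem}\label{cmc}
{\rm(1)} Let $\varphi$ be a timelike CMC immersion of a rectangle,
placed as in {\rm 1.2}. Its Gau{\ss} map is harmonic and has the
normalized potential \eqref{pot} with
$$
f(x)=e^{\omega(x,0)-\omega(0,0)/2},\qquad
g(y)=e^{\omega(0,y)-\omega(0,0)/2}.
$$
If $H\ne0$, then Theorem \ref{main} and \eqref{sym} at $\lambda=1$
recover $\varphi$ up to a translation.

{\rm(2)} Let $H\ne0$ be constant, and let $f>0$, $g>0$, $Q$, $R$ be
smooth. Apply Theorem \ref{main} to \eqref{pot}, and write
$m=\mathrm{diag}(\mu,\mu^{-1})$. Then $\varphi_\lambda$ is a timelike
immersion of $\Omega$ with normal $\psi_\lambda$, metric
$\mu^2fg\,\dd x\,\dd y$, mean curvature $H$, and Hopf differentials
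$\lambda^2Q\,\dd x^2$ and $\lambda^{-2}R\,\dd y^2$.
\end{Theorem}

\begin{proof}
(1) By \eqref{GC}, $Q_y=R_x=0$. So \eqref{GW} gives $B_y+[C,B]=0$, and
$N$ is harmonic. In \eqref{eta} we have
$$
h_1=\exp\Bigl(-\frac{\omega(x,0)-\omega(0,0)}4\,\kk\Bigr),\qquad
h_2=\exp\Bigl(\frac{\omega(0,y)-\omega(0,0)}4\,\kk\Bigr).
$$
Since $\Ad(\exp s\kk)e_\pm=e^{\mp2s}e_\pm$, formula \eqref{eta}
becomes \eqref{pot}. For the extended coordinate frame at $\lambda=1$,
\eqref{dphi} coincides with \eqref{coord}. By \eqref{back}, Theorem
\ref{main} returns this frame up to a $K$-valued factor, which does
not affect \eqref{sym}.

(2) By \eqref{lax},
$$
b_+=-\tfrac H2f,\qquad b_-=Q/f,\qquad
d_+=-R/(\mu^2g),\qquad d_-=\tfrac H2\mu^2g .
$$
So \eqref{dphi} reads
$\partial_x\varphi_\lambda=\lambda f\,\Ad(\Psi)e_+$ and
$\partial_y\varphi_\lambda=\lambda^{-1}\mu^2g\,\Ad(\Psi)e_-$. This
gives the metric and the normal. By \eqref{dN}, the second fundamental
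form is
$$
-\langle\dd\varphi_\lambda,\dd\psi_\lambda\rangle
=\lambda^2Q\,\dd x^2+H\mu^2fg\,\dd x\,\dd y+\lambda^{-2}R\,\dd y^2 .
\qedhere
$$
\end{proof}

\begin{Remark}[Nonlinear d'Alembert formula]
By Theorem \ref{cmc}(2), the function
$$
\omega(x,y)=\log f(x)+\log g(y)+2\log|\mu(x,y)|
$$
solves the Gau{\ss} equation in \eqref{GC}. Here $\mu$ is the upper
left entry of the constant term of $T^{-1}\Psi'$, and $\mu=1$ on both
axes when $\D$ is a rectangle. Taking $Q=H/2$ and $R=H/2$, $0$ or
$-H/2$ gives the sinh-Gordon, Liouville or cosh-Gordon equation.
\end{Remark}

\section{Examples}

\begin{Example}[The pseudosphere]
On $\D=\R^2$ take \eqref{pot} with $H=2$, $f=g=1$ and $Q=R=0$. Then
$\Psi'=\one-\lambda xe_+$ and $\Psi''=\one+\lambda^{-1}ye_-$. For
$xy\ne-1$, the solution of \eqref{iwa} is
$$
L_-=\begin{pmatrix}1&0\\\lambda^{-1}\mu y&1\end{pmatrix},\qquad
L_+=\begin{pmatrix}\mu&-\lambda x\\0&\mu^{-1}\end{pmatrix},\qquad
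\Psi=\begin{pmatrix}\mu&-\lambda x\\\lambda^{-1}\mu y&1\end{pmatrix},
$$
where $\mu=1/(1+xy)$. The metric is $(1+xy)^{-2}\dd x\,\dd y$. Since
$\Psi$ is continuous on $\Omega$ and $\mu$ is unbounded near each
point of the hyperbola $xy=-1$, the set $\Omega$ is exactly the
complement of this hyperbola. So $\Omega$ cannot be replaced by $\D$
in Theorem \ref{main}.
\end{Example}

\begin{Example}[A nonempty singular set]
Restrict the preceding $\Psi$ to the simply connected region $xy>-1$,
and move the base point to $(0,1)$. The extended framing becomes
$\Psi(0,1)^{-1}\Psi$. Its value at $(-1,0)$ is
$\Psi''(1)^{-1}\Psi'(-1)$. A splitting $\Psi_+L_-$ of this loop would
solve \eqref{iwa} at $(-1,1)$, which is not in $\Omega$. So the set
$\mathcal{S}$ of Proposition \ref{general} can be nonempty when the
region is not a rectangle.
\end{Example}

\end{document}
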